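\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbf D}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wL}{\widetilde\Lambda}
\newcommand{\col}{\operatorname{col}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

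\title[A direct proof of two-parametric error estimates]
{A direct proof of the two-parametric error estimates in homogenization
of second order elliptic systems in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B_\eps\ge0$ be a second order elliptic operator in $L_2(\R^d;\CC^n)$
whose coefficients are periodic functions of $\x/\eps$. The principal
coefficients are bounded and measurable, the first order ones may be unbounded,
and the potential may be a measure. Meshkova and Suslina approximated the
generalized resolvent $(B_\eps-\zeta Q_0(\x/\eps))^{-1}$, $|\zeta|\ge1$, with
error $O(\eps|\zeta|^{-1/2})$ in the $(L_2\to L_2)$-norm and $O(\eps)$ in the
$(L_2\to H^1)$-norm. Their proof starts from a theorem at one fixed $\zeta$,
which rests on the Floquet--Bloch decomposition and analytic perturbation
theory, and then transfers it to other values of $\zeta$. We obtain the same
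estimates, under the same hypotheses and with the same dependence on
$\arg\zeta$, from a single energy inequality. No result of homogenization
theory is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note belongs to the quantitative theory of periodic homogenization; the
classical background can be found in the monographs \cite{BeLP,ZhKO}. Its
purpose is to give a short self-contained proof of the main results of
Yu.~M.~Meshkova and T.~A.~Suslina \cite{MSu}.

\subsection{Statement of the problem}
For a function $f$ periodic with respect to a lattice $\Gamma\subset\R^d$, let
$f^\eps(\x)=f(\x/\eps)$, and let $\overline f$ be its mean value. The object of
study is the operator in $L_2(\R^d;\CC^n)$ with the formal expression
\begin{equation}\label{0.1}
B_\eps=b(\D)^*g^\eps b(\D)
+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+Q^\eps+c_5Q_0^\eps,
\quad 0<\eps\le1.
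\end{equation}
Here $b(\D)$ is a first order operator with constant coefficients, the matrices
$g$ and $Q_0$ are bounded and uniformly positive, the $a_j$ may be unbounded,
and $Q$ is a matrix measure. The constant $c_5$ makes $B_\eps$ nonnegative. One
asks how close $(B_\eps-\zeta Q_0^\eps)^{-1}$ is to
$(B^0-\zeta\overline{Q_0})^{-1}$, where $B^0$ is the effective operator, and
how the error depends on both $\eps$ and $\zeta$.

\subsection{Earlier results on operator error estimates}
For the principal part $b(\D)^*g^\eps b(\D)$ and a fixed $\zeta$, estimates of
order $\eps$ in the $(L_2\to L_2)$- and $(L_2\to H^1)$-norms are due to
M.~Sh.~Birman and T.~A.~Suslina \cite{BSu1,BSu2}, who used the Floquet--Bloch
decomposition and analytic perturbation theory. Suslina \cite{Su1} extended that
method to the operator \eqref{0.1}. Lower order terms with smooth coefficients
had been treated by D.~I.~Borisov \cite{Bo}.

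V.~V.~Zhikov \cite{Zh} and Zhikov and S.~E.~Pastukhova \cite{ZhP1} found another
approach, which estimates the discrepancy of a shifted or smoothed first order
approximation; see the survey \cite{ZhP2}. A particularly short version, for the
operator $-\operatorname{div}g^\eps\nabla+1$, is in \cite[Subsection~5.1]{P}.
Pastukhova and R.~N.~Tikhomirov \cite{PT} considered equations whose lower order
coefficients are unbounded functions. N.~N.~Senik \cite{Se} allowed these
coefficients to be Sobolev multipliers, using the Gelfand transform and a
resolvent identity. In these papers the spectral parameter is fixed. Systems
with lower order terms in bounded domains were studied by Q.~Xu \cite{X}.

Estimates that also trace $\zeta$ were proved by Suslina \cite{Su2} for
operators without lower order terms and with $Q_0=\mathbf 1_n$; see also W.~Wang
\cite{W}. For the operator \eqref{0.1} they were proved in \cite{MSu} on the
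basis of \cite{Su1}. We know of no other proof in that generality.

\subsection{Main results}
Let $\zeta=|\zeta|e^{i\phi}$ with $0<\phi<2\pi$ and $|\zeta|\ge1$, and let
$1/c(\phi)$ be the distance from $e^{i\phi}$ to $\R_+=[0,\infty)$. We prove that
\begin{align*}
\|(B_\eps-\zeta Q_0^\eps)^{-1}-(B^0-\zeta\overline{Q_0})^{-1}\|_{L_2\to L_2}
&\le Cc(\phi)^2\eps|\zeta|^{-1/2},\\
\|(B_\eps-\zeta Q_0^\eps)^{-1}-(B^0-\zeta\overline{Q_0})^{-1}
-\eps K(\eps;\zeta)\|_{L_2\to H^1}&\le Cc(\phi)^2\eps,
\end{align*}
where $K(\eps;\zeta)$ is the corrector with the Steklov smoothing, and we
approximate the flux. This covers all statements of \cite[Section~4]{MSu}. The
same proof gives the estimates of \cite[Theorem~8.1]{MSu} for a larger set of
$\zeta$, with better behavior as $|\zeta|\to\infty$. The removal of the
smoothing under extra hypotheses and the examples \cite[Sections~7 and~9]{MSu}
are not revisited.

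\subsection{Method}
We insert the smoothed first order approximation into the equation at the given
point $\zeta$ and estimate the discrepancy. This scheme and
Lemma~\ref{Steklov} below belong to Zhikov and Pastukhova. Our treatment of the
divergence-free flux is that of \cite[Subsection~5.1]{P}, the closest earlier
argument. Three observations let the scheme reach the full theorem with almost
no additional work.

First, the lower order terms are uniformly bounded with respect to the norm
$(\|\bu\|^2+\eps^2\|\D\bu\|^2)^{1/2}$, and in this norm the corrector term is
$O(\eps)$. It can therefore be discarded wherever it is not differentiated, even
in the term with the measure. The rough coefficients that remain form one
periodic distribution of class $H^{-1}$.

Second, the discrepancy caused by the weight $Q_0^\eps$ involves only one
derivative in total. This is exactly what is needed to absorb the factor $\zeta$
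in the norm $(\|\D\bv\|^2+|\zeta|\|\bv\|^2)^{1/2}$. All values of $\zeta$ are
thus handled at once.

Third, the discrepancy estimate itself implies the ellipticity of $B^0$.

The devices behind these observations are familiar. Lower order coefficients are
viewed as multipliers in \cite{Se}. Writing a periodic coefficient as its mean
plus a divergence is classical and is used in \cite{X,MSu}. Norms depending on
the spectral parameter are standard since \cite{AV}, and passing to the limit in
a coercivity inequality is standard in $G$-convergence \cite{ZhKO}. Our
contribution is to combine them into a short proof.

\subsection{Plan of the paper}
Section~\ref{S1} defines the operators. Section~\ref{S2} contains two lemmas.
The theorems are stated in Section~\ref{S3} and proved in Section~\ref{S4}. The
larger set of $\zeta$ is treated in Section~\ref{S5}.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and the
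norm in $\CC^k$; for matrices, $|\cdot|$ is the operator norm. Without
subscripts, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\R^d;\CC^k)$, and
$(\cdot,\cdot)$ also denotes the pairing of a distribution with a test function.
Function spaces are taken over $\R^d$ unless another set is shown. We put
$D_j=-i\partial_j$ and $\D\bu=\col\{D_1\bu,\dots,D_d\bu\}$, and use the same
notation for matrix-valued functions. A matrix made of two blocks placed side by
side is written $[X,\,Y]$.

\section{The class of operators. The effective operator}\label{S1}

\subsection{The coefficients}
Let $\mathbf l_1,\dots,\mathbf l_d$ be a basis of the lattice $\Gamma$, and let
$\Omega=\{\sum_jt_j\mathbf l_j:|t_j|<1/2\}$ be its cell. Since $\Omega=-\Omega$,
we have $|\z|\le r_1:=\frac12\operatorname{diam}\Omega$ for $\z\in\Omega$.
Periodic functions and measures are identified with those on the torus
$\T=\R^d/\Gamma$, and $\overline f=|\Omega|^{-1}\int_\T f$. All coefficients are
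$\Gamma$-periodic and may have complex entries. The hypotheses are as follows.

(i) $b(\D)=\sum_{j=1}^db_jD_j$, where the $b_j$ are constant
$(m\times n)$-matrices, and
\begin{equation}\label{b}
\alpha_0|\bxi|^2\mathbf 1_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^2\mathbf 1_n,
\quad\bxi\in\R^d,\qquad\alpha_0>0.
\end{equation}

(ii) The $(m\times m)$-matrix $g(\x)$ and the $(n\times n)$-matrix $Q_0(\x)$ are
Hermitian and positive, and $g^{\pm1},Q_0^{\pm1}\in L_\infty$.

(iii) The $(n\times n)$-matrices $a_j$ belong to $L_\rho(\Omega)$, where
$\rho=2$ if $d=1$ and $\rho>d$ if $d\ge2$.

(iv) $Q=d\mu$ is a locally finite measure with values in the Hermitian
$(n\times n)$-matrices. The form $(Q\bu,\bv)=\int\langle d\mu\,\bu,\bv\rangle$
satisfies
\begin{equation}\label{Q}
-\widetilde c\,\|\D\bu\|^2-c_0\|\bu\|^2\le(Q\bu,\bu)
\le\widetilde c_2\|\D\bu\|^2+c_3\|\bu\|^2,\quad\bu\in C_0^\infty,
\end{equation}
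with nonnegative constants such that
$2c_*:=\alpha_0\|g^{-1}\|_{L_\infty}^{-1}-\widetilde c>0$. The form extends to
$H^1$ by continuity.

In \cite[Condition~1.3]{MSu}, inequality \eqref{Q} is imposed on one cell.
Summation over the cells gives (iv), which is all we need. The measure $Q^\eps$
is defined by $\mu^\eps(X)=\eps^d\mu(\eps^{-1}X)$; this is $Q(\x/\eps)$ in the
sense of distributions.

Throughout, $C$ stands for various constants determined by the \emph{initial
data}
\begin{equation}\label{data}
\begin{gathered}
d,\ m,\ n,\ \rho,\ \alpha_0,\ \alpha_1,\ \|g^{\pm1}\|_{L_\infty},\
\|Q_0^{\pm1}\|_{L_\infty},\ \|a_j\|_{L_\rho(\Omega)},\\
\widetilde c,\ c_0,\ \widetilde c_2,\ c_3,\ \mathbf l_1,\dots,\mathbf l_d.
\end{gathered}
\end{equation}
We use the block rows $b=[b_1,\dots,b_d]$ and $a=[a_1,\dots,a_d]$, so that
$b(\D)\bu=b\,\D\bu$ and $\sum_ja_jD_j\bu=a\,\D\bu$.

\subsection{The operator $B_\eps$}
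The embedding $H^1(\Omega)\subset L_{2\rho/(\rho-2)}(\Omega)$ is compact (the
exponent is $\infty$ if $d=1$). Hence H\"older's inequality on each cell gives,
for every $\nu>0$,
\begin{equation}\label{a}
\|a^*\bu\|^2\le\nu\|\D\bu\|^2+C_\nu\|\bu\|^2,\quad\bu\in H^1,
\end{equation}
with $C_\nu$ determined by $\nu$ and \eqref{data}. By a change of variables,
\eqref{Q} and \eqref{a} hold for $Q^\eps$ and $a^\eps$ with $\eps\D$ in place
of $\D$. Put
\[
\|\bu\|_\eps^2=\|\bu\|^2+\eps^2\|\D\bu\|^2,\qquad\check Q=Q+c_5Q_0,
\]
where $c_5\ge0$ is chosen below in terms of \eqref{data}. With polarization for
the form of $\check Q^\eps$, we obtain
\begin{equation}\label{mult}
\|(a^\eps)^*\bu\|\le C\|\bu\|_\eps,\quad
|(\check Q^\eps\bu,\bv)|\le C\|\bu\|_\eps\|\bv\|_\eps,\qquad\bu,\bv\in H^1.
\end{equation}
The expression \eqref{0.1} corresponds to the bounded Hermitian form on $H^1$
\begin{equation}\label{form}
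\mathfrak b_\eps[\bu,\bv]=\bigl(b^*g^\eps b\,\D\bu+(a^\eps)^*\bu,\D\bv\bigr)
+\bigl(\D\bu,(a^\eps)^*\bv\bigr)+(\check Q^\eps\bu,\bv).
\end{equation}
For $0<\eps\le1$, relations \eqref{b} and \eqref{Q} give
\[
\mathfrak b_\eps[\bu,\bu]\ge2c_*\|\D\bu\|^2-2\|\D\bu\|\,\|(a^\eps)^*\bu\|
-c_0\|\bu\|^2+c_5(Q_0^\eps\bu,\bu).
\]
By \eqref{a} with $\nu=c_*^2/4$, we have
$2\|\D\bu\|\,\|(a^\eps)^*\bu\|\le c_*\|\D\bu\|^2+2c_*^{-1}C_\nu\|\bu\|^2$.
Thus $c_5$ can be fixed, in terms of \eqref{data}, so that
\begin{equation}\label{coer}
\mathfrak b_\eps[\bu,\bu]\ge c_*\|\D\bu\|^2,\quad\bu\in H^1,\quad0<\eps\le1.
\end{equation}
Any such choice is allowed, in particular the one made in \cite{MSu}. The form
$\mathfrak b_\eps$ is then closed and nonnegative, and $B_\eps$ is the
selfadjoint operator associated with it. The operator $(Q_0^\eps)^{-1}B_\eps$ is
selfadjoint and nonnegative in $L_2$ with the weight $Q_0^\eps$. Therefore
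$(B_\eps-\zeta Q_0^\eps)^{-1}$ exists for $\zeta\notin\R_+$.

\subsection{The effective operator $B^0$}
Let the $(n\times m)$-matrix $\Lambda$ and the $(n\times n)$-matrix $\wL$ be the
weak solutions in $H^1(\T)$, with zero mean, of the equations
\begin{equation}\label{cell}
b(\D)^*g\bigl(b(\D)\Lambda+\mathbf 1_m\bigr)=0,\qquad
b(\D)^*g\,b(\D)\wL+\sum_{j=1}^dD_ja_j^*=0.
\end{equation}
By \eqref{b} and Fourier series, the form of $b(\D)^*g\,b(\D)$ is coercive on
the functions in $H^1(\T)$ with zero mean. Since $g,a_j\in L_2(\T)$, the
solutions exist, are unique, and satisfy
\begin{equation}\label{cellest}
\|\Lambda\|_{H^1(\T)}+\|\wL\|_{H^1(\T)}\le C.
\end{equation}
Put $\widetilde g=g(b(\D)\Lambda+\mathbf 1_m)$ and
\[
g^0=\overline{\widetilde g},\qquad
V=\overline{(b(\D)\Lambda)^*g\,b(\D)\wL},\qquad
W=\overline{(b(\D)\wL)^*g\,b(\D)\wL}.
\]
As in \cite{Su1,MSu}, the effective operator acts on $H^2$ by
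\begin{equation}\label{B0}
\begin{split}
B^0={}&b(\D)^*g^0b(\D)-b(\D)^*V-V^*b(\D)\\
&+\sum_{j=1}^d(\overline{a_j+a_j^*})D_j-W+\overline Q+c_5\overline{Q_0}.
\end{split}
\end{equation}
Its symbol $L(\bxi)$ is a Hermitian matrix. We shall see in
Corollary~\ref{ell} that $L(\bxi)\ge c_*|\bxi|^2\mathbf 1_n$. Hence $B^0$ is
selfadjoint and nonnegative, and $(B^0-\zeta\overline{Q_0})^{-1}$ maps $L_2$
onto $H^2$ for $\zeta\notin\R_+$.

\section{Auxiliary statements}\label{S2}

\subsection{The Steklov smoothing}
The operator
\[
(S_\eps\bu)(\x)=|\Omega|^{-1}\int_\Omega\bu(\x-\eps\z)\,d\z
\]
is a selfadjoint contraction in $L_2$, commutes with derivatives, and preserves
$C_0^\infty$. The next lemma is due to Zhikov and Pastukhova (see
\cite{ZhP1,ZhP2} and \cite[Section~4]{P}); we include the proof.

\begin{lemma}\label{Steklov}
Let $f\in L_2(\T)$ be matrix-valued, and let $M=(\overline{|f|^2})^{1/2}$. If
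$\bu\in L_2$, $\bv\in H^1$, and $\eps>0$, then
\begin{align}
\|f^\eps S_\eps\bu\|&\le M\|\bu\|,\label{St1}\\
|(f^\eps S_\eps\bu-\overline f\bu,\bv)|&\le\eps r_1M\|\bu\|\,\|\D\bv\|,
\label{St2}\\
\|S_\eps\bv-\bv\|&\le\eps r_1\|\D\bv\|.\label{St3}
\end{align}
\end{lemma}

\begin{proof}
The Cauchy inequality and the substitution $\x\mapsto\x+\eps\z$ give
\[
\|f^\eps S_\eps\bu\|^2\le\frac1{|\Omega|}\int_{\R^d}\int_\Omega
|f(\x/\eps+\z)|^2|\bu(\x)|^2\,d\z\,d\x=M^2\|\bu\|^2.
\]
The mean of $f(\x/\eps+\z)$ over $\z\in\Omega$ is $\overline f$. So the same
substitution shows that $(f^\eps S_\eps\bu-\overline f\bu,\bv)$ equals
\[
\frac1{|\Omega|}\int_{\R^d}\int_\Omega
\bigl\langle f(\x/\eps+\z)\bu(\x),\,\bv(\x+\eps\z)-\bv(\x)\bigr\rangle\,d\z\,d\x.
\]
Now \eqref{St2} follows from the Cauchy inequality and the bound
$\|\bv(\cdot+\eps\z)-\bv\|\le\eps r_1\|\D\bv\|$. Since $S_\eps=S_\eps^*$,
estimate \eqref{St3} is \eqref{St2} with $f=\mathbf 1$.
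\end{proof}

\subsection{The matrices $P$ and $R$}
To $\bu$ we attach the column $\bU=\col\{\D\bu,\bu\}$. The following periodic
matrices act on such columns:
\begin{equation}\label{NEPR}
\begin{aligned}
N&=[\Lambda b,\,\wL],&E&=[\mathbf 1_{dn},\,0]+\D N,\\
P&=b^*g\,bE+[0,\,a^*],\qquad&R&=aE+[0,\,\check Q].
\end{aligned}
\end{equation}
The matrix $N$ produces the corrector, and $E$ produces the gradient of the
corrected function. The matrices $P$ and $R$ collect the terms of \eqref{form}
that are paired with $\D\bv$ and with $\bv$, respectively. We write
$P=\col\{P_1,\dots,P_d\}$, with $n$ rows in each block. By \eqref{cellest}, the
$L_2(\T)$-norms of $N$, $E$, and $P$ are at most $C$, whereas $R$ is only a
measure. Note that
\begin{equation}\label{gbE}
g\,bE=[\widetilde g\,b,\ g\,b(\D)\wL].
\end{equation}

\begin{lemma}\label{PR}
We have $|\overline R|\le C$, and there are matrices $h_j$ with
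$\|h_j\|_{L_2(\T)}\le C$ such that, in the sense of distributions,
\begin{equation}\label{div}
\sum_{j=1}^dD_jP_j=0,\qquad\sum_{j=1}^dD_jh_j=R-\overline R.
\end{equation}
Moreover,
\begin{equation}\label{B0PR}
B^0\bu=\sum_{j=1}^d\overline{P_j}\,D_j\bU+\overline R\,\bU,\quad\bu\in H^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gbE}, the first identity in \eqref{div} follows from the two equations
\eqref{cell}.

Fix a real $\chi\in C_0^\infty$ such that the $\Gamma$-translates of $\chi^2$ sum
to $1$. Take a constant vector $\be=\col\{\be',\be''\}$ with $\be'\in\CC^{dn}$,
$\be''\in\CC^n$, and a function $\bpsi\in C^\infty(\T;\CC^n)$. Then
\[
\int_\T\langle R\be,\bpsi\rangle
=(\chi E\be,a^*\chi\bpsi)+(\check Q\chi\be'',\chi\bpsi).
\]
By \eqref{mult} with $\eps=1$, the modulus of the right-hand side is at most
$C|\be|\,\|\bpsi\|_{H^1(\T)}$. Thus $\|R\|_{H^{-1}(\T)}\le C$, and in particular
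$|\overline R|\le C$. We may take $h_j=D_j\Phi$, where $\Phi\in H^1(\T)$ solves
$-\Delta\Phi=R-\overline R$.

Finally, test the first equation in \eqref{cell} with $\wL$, and the second with
$\Lambda$ and with $\wL$. Taking adjoints, we get
\[
\overline{g\,b(\D)\wL}=-V,\qquad\overline{a\,\D\Lambda}=-V^*,\qquad
\overline{a\,\D\wL}=-W.
\]
Therefore
\[
\overline P=[\,b^*g^0b,\ \overline{a^*}-b^*V\,],\qquad
\overline R=[\,\overline a-V^*b,\ \overline Q+c_5\overline{Q_0}-W\,],
\]
and \eqref{B0PR} coincides with \eqref{B0}.
\end{proof}

\section{Main results}\label{S3}

\subsection{Formulation of the results}
In the three theorems below, the coefficients are as in Section~\ref{S1},
$0<\eps\le1$, and $\zeta=|\zeta|e^{i\phi}$ with $0<\phi<2\pi$ and $|\zeta|\ge1$.
The quantity $c(\phi)=\operatorname{dist}(e^{i\phi},\R_+)^{-1}$ equals $1$ for
$\pi/2\le\phi\le3\pi/2$ and $|\sin\phi|^{-1}$ otherwise. We abbreviate
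\[
\mathcal R_\eps(\zeta)=(B_\eps-\zeta Q_0^\eps)^{-1},\qquad
\mathcal R_0(\zeta)=(B^0-\zeta\overline{Q_0})^{-1}.
\]
The corrector and the approximate flux are
\begin{align*}
K(\eps;\zeta)&=\bigl(\Lambda^\eps b(\D)+\wL^\eps\bigr)S_\eps\mathcal R_0(\zeta),\\
G(\eps;\zeta)&=\bigl(\widetilde g^{\,\eps}S_\eps b(\D)
+g^\eps(b(\D)\wL)^\eps S_\eps\bigr)\mathcal R_0(\zeta).
\end{align*}
The following are Theorems~4.1, 4.2 (with Corollary~4.3), and~4.4 of \cite{MSu}.
As always, $C$ is determined by \eqref{data}.

\begin{theorem}\label{T1}
The generalized resolvents satisfy
\begin{equation}\label{m1}
\|\mathcal R_\eps(\zeta)-\mathcal R_0(\zeta)\|_{L_2\to L_2}
\le Cc(\phi)^2\eps|\zeta|^{-1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
The operator $K(\eps;\zeta)$ is bounded from $L_2$ to $H^1$, and
\begin{align}
\|\mathcal R_\eps(\zeta)-\mathcal R_0(\zeta)-\eps K(\eps;\zeta)\|_{L_2\to L_2}
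&\le Cc(\phi)^2\eps|\zeta|^{-1/2},\label{m2}\\
\bigl\|\D\bigl(\mathcal R_\eps(\zeta)-\mathcal R_0(\zeta)
-\eps K(\eps;\zeta)\bigr)\bigr\|_{L_2\to L_2}&\le Cc(\phi)^2\eps.\label{m3}
\end{align}
In particular, the $(L_2\to H^1)$-norm of this difference is at most
$Cc(\phi)^2\eps$.
\end{theorem}

\begin{theorem}\label{T3}
The flux satisfies
\begin{equation}\label{m4}
\|g^\eps b(\D)\mathcal R_\eps(\zeta)-G(\eps;\zeta)\|_{L_2\to L_2}
\le Cc(\phi)^2\eps.
\end{equation}
\end{theorem}

\subsection{Discussion}
The proof in \cite{MSu} has three stages. It first quotes the estimates at one
real point from \cite{Su1}, together with a known lower bound for the effective
symbol. It then replaces the Fourier cutoff in the corrector by $S_\eps$, which
requires weighted inequalities for $\D\Lambda$ and $\D\wL$. Finally it moves the
estimates to the point $\zeta$ by means of an auxiliary family
$B_\eps(\vartheta)$, two resolvent identities, a rescaling, and a lemma on
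$Q_0^\eps-\overline{Q_0}$ based on the Marcinkiewicz multiplier theorem. A
shorter proof at a fixed point, along the lines of \cite{PT} or \cite{Se}, would
by itself leave the last stage in place.

None of these stages occurs below. The four estimates come from the single
inequality \eqref{final}, and the only analytic information used about the cell
solutions is the energy bound \eqref{cellest}.

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S4}

\subsection{The discrepancy of the first order approximation}
The next statement involves neither $\zeta$ nor any equation for $\bu$.

\begin{proposition}\label{disc}
Let $0<\eps\le1$, $\bu\in H^2$, $\bU=\col\{\D\bu,\bu\}$, and
\[
\bw_\eps=\bu+\eps N^\eps S_\eps\bU.
\]
Then $\|\bw_\eps\|_{H^1}\le C\|\bu\|_{H^2}$, and
\begin{equation}\label{d1}
\|\bw_\eps-\bu\|\le C\eps\|\bu\|_{H^1},\qquad
\|\D\bw_\eps-E^\eps S_\eps\bU\|\le C\eps\|\bu\|_{H^2}.
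\end{equation}
For every $\bv\in H^1$,
\begin{align}
|(Q_0^\eps\bw_\eps-\overline{Q_0}\bu,\bv)|
&\le C\eps\bigl(\|\bu\|_{H^1}\|\bv\|+\|\bu\|\,\|\D\bv\|\bigr),\label{d2}\\
|\mathfrak b_\eps[\bw_\eps,\bv]-(B^0\bu,\bv)|
&\le C\eps\|\bu\|_{H^2}\|\bv\|_{H^1}.\label{d3}
\end{align}
\end{proposition}

\begin{proof}
By density, it suffices to take $\bu,\bv\in C_0^\infty$; then
$S_\eps\bU\in C_0^\infty$. Differentiation gives
\[
\D\bw_\eps-E^\eps S_\eps\bU
=(I-S_\eps)\D\bu+\eps\col\{N^\eps S_\eps D_j\bU\}_{j=1}^d.
\]
So \eqref{St1} and \eqref{St3} imply \eqref{d1} and the bound for
$\|\bw_\eps\|_{H^1}$. Using \eqref{St3} once more, we obtain
\begin{equation}\label{d4}
\|\bw_\eps-S_\eps\bu\|\le C\eps\|\bu\|_{H^1},\qquad
\|\bw_\eps-S_\eps\bu\|_\eps\le C\eps\|\bu\|_{H^2}.
\end{equation}
The second inequality holds because the gradient of $\bw_\eps-S_\eps\bu$ has
norm at most $C\|\bu\|_{H^2}$ and enters $\|\cdot\|_\eps$ with the factor
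$\eps$. The first inequality in \eqref{d4} and \eqref{St2} with $f=Q_0$ give
\eqref{d2}.

To prove \eqref{d3}, write $X\approx Y$ if
$|X-Y|\le C\eps\|\bu\|_{H^2}\|\bv\|_{H^1}$. In the expression \eqref{form} for
$\mathfrak b_\eps[\bw_\eps,\bv]$, replace $\D\bw_\eps$ by $E^\eps S_\eps\bU$ and
the undifferentiated $\bw_\eps$ by $S_\eps\bu$. By \eqref{mult} and
$\|\bv\|_\eps\le\|\bv\|_{H^1}$, the value changes by at most
\[
C\bigl(\|\D\bw_\eps-E^\eps S_\eps\bU\|+\|\bw_\eps-S_\eps\bu\|_\eps\bigr)
\|\bv\|_{H^1}.
\]
In view of \eqref{d1}, \eqref{d4}, and the definitions \eqref{NEPR}, this means
that
\begin{equation}\label{d5}
\mathfrak b_\eps[\bw_\eps,\bv]\approx
\sum_j(P_j^\eps S_\eps\bU,D_j\bv)+(R^\eps S_\eps\bU,\bv).
\end{equation}
For $f\in L_2(\T)$, the product rule for distributions reads
\[
(f^\eps S_\eps\bU,D_j\bv)-(f^\eps S_\eps D_j\bU,\bv)
=\eps^{-1}\bigl((D_jf)^\eps S_\eps\bU,\bv\bigr).
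\]
Apply it with $f=P_j$ and with $f=h_j$, sum over $j$, and use \eqref{div}. The
right-hand side of \eqref{d5} becomes
\[
\sum_j(P_j^\eps S_\eps D_j\bU,\bv)+(\overline RS_\eps\bU,\bv)
+\eps\sum_j\Bigl((h_j^\eps S_\eps\bU,D_j\bv)-(h_j^\eps S_\eps D_j\bU,\bv)\Bigr).
\]
The last term is $\approx0$ by \eqref{St1}. To the other terms we apply
\eqref{St2} with $f=P_j$ and with the constant $f=\overline R$. Together with
\eqref{B0PR}, this gives
\[
\mathfrak b_\eps[\bw_\eps,\bv]\approx
\sum_j(\overline{P_j}\,D_j\bU,\bv)+(\overline R\,\bU,\bv)=(B^0\bu,\bv).\qedhere
\]
\end{proof}

\begin{corollary}\label{ell}
The symbol of $B^0$ satisfies $L(\bxi)\ge c_*|\bxi|^2\mathbf 1_n$ for all
$\bxi\in\R^d$.
\end{corollary}

\begin{proof}
Fix $\bu\in H^2$ and let $\eps\to0$. The functions $\bw_\eps$ are bounded in
$H^1$ and tend to $\bu$ in $L_2$, hence also weakly in $H^1$. By \eqref{d3} with
$\bv=\bw_\eps$ and by \eqref{coer},
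\[
(B^0\bu,\bu)=\lim_{\eps\to0}\mathfrak b_\eps[\bw_\eps,\bw_\eps]
\ge c_*\liminf_{\eps\to0}\|\D\bw_\eps\|^2\ge c_*\|\D\bu\|^2.
\]
Since $\bu$ is arbitrary, the claim follows by the Fourier transform.
\end{proof}

\subsection{The energy estimate}\label{energy}
Put $\tau=|\zeta|^{1/2}$ and $\kappa=2c(\phi)$. Then
\begin{equation}\label{tau}
\kappa\ge1,\qquad\tau\ge1,\qquad|\zeta|\le\tau^2.
\end{equation}
The points $e^{\pm i\phi}$ lie at distance $1/c(\phi)$ from $\R_+$. Therefore,
for $s,t\ge0$, neither $s$ nor $|\zeta|t$ exceeds $c(\phi)|s-\zeta t|$, and so
\begin{equation}\label{sector}
s+\tau^2t\le\kappa|s-\zeta t|.
\end{equation}
We use this inequality twice. With $s=\mathfrak b_\eps[\bv,\bv]$ and
$t=(Q_0^\eps\bv,\bv)$, where $\bv\in H^1$, it gives, by \eqref{coer},
\begin{equation}\label{e1}
\en{\bv}^2:=\|\D\bv\|^2+\tau^2\|\bv\|^2
\le C\kappa\bigl|\mathfrak b_\eps[\bv,\bv]-\zeta(Q_0^\eps\bv,\bv)\bigr|.
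\end{equation}
With $s=\langle L(\bxi)\be,\be\rangle$ and
$t=\langle\overline{Q_0}\be,\be\rangle$, where $\be\in\CC^n$, it gives, by
Corollary~\ref{ell},
\[
(|\bxi|^2+\tau^2)|\be|\le C\kappa\,|(L(\bxi)-\zeta\overline{Q_0})\be|.
\]
Let $\bF\in L_2$ and $\bu=\mathcal R_0(\zeta)\bF$. Since $\tau\ge1$, the last
inequality and Plancherel's theorem yield
\begin{equation}\label{e2}
\|\bu\|_{H^2}+\tau\|\bu\|_{H^1}+\tau^2\|\bu\|\le C\kappa\|\bF\|.
\end{equation}

For this $\bu$, the function in Proposition~\ref{disc} is
$\bw_\eps=\bu+\eps K(\eps;\zeta)\bF$. In particular, $K(\eps;\zeta)$ is bounded
from $L_2$ to $H^1$. Put $\bu_\eps=\mathcal R_\eps(\zeta)\bF$ and
$\bv=\bu_\eps-\bw_\eps\in H^1$. The equations for $\bu_\eps$ and $\bu$ give
\[
\mathfrak b_\eps[\bu_\eps,\bv]-\zeta(Q_0^\eps\bu_\eps,\bv)=(\bF,\bv)
=(B^0\bu,\bv)-\zeta(\overline{Q_0}\bu,\bv),
\]
whence
\[
\mathfrak b_\eps[\bv,\bv]-\zeta(Q_0^\eps\bv,\bv)
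=(B^0\bu,\bv)-\mathfrak b_\eps[\bw_\eps,\bv]
+\zeta(Q_0^\eps\bw_\eps-\overline{Q_0}\bu,\bv).
\]
By \eqref{d2}, \eqref{d3}, \eqref{tau}, and \eqref{e2}, the modulus of the
right-hand side is at most
\[
C\eps\bigl(\|\bu\|_{H^2}\|\bv\|_{H^1}+\tau\|\bu\|_{H^1}\cdot\tau\|\bv\|
+\tau^2\|\bu\|\,\|\D\bv\|\bigr)\le C\kappa\eps\|\bF\|\,\en{\bv}.
\]
Inserting this into \eqref{e1}, we conclude that
\begin{equation}\label{final}
\|\D\bv\|+\tau\|\bv\|\le C\kappa^2\eps\|\bF\|.
\end{equation}

\subsection{Completion of the proofs}\label{completion}
Inequality \eqref{final} is precisely \eqref{m2} and \eqref{m3}, so
Theorem~\ref{T2} is proved. Next, by \eqref{d1}, \eqref{e2}, and \eqref{final},
\[
\|\bu_\eps-\bu\|\le\|\bv\|+C\eps\|\bu\|_{H^1}\le C\kappa^2\eps\tau^{-1}\|\bF\|,
\]
which is Theorem~\ref{T1}. Finally, \eqref{gbE} shows that
$G(\eps;\zeta)\bF=g^\eps bE^\eps S_\eps\bU$. Hence
\[
g^\eps b(\D)\bu_\eps-G(\eps;\zeta)\bF
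=g^\eps b\,\D\bv+g^\eps b\,(\D\bw_\eps-E^\eps S_\eps\bU).
\]
The same three inequalities bound the $L_2$-norm of this function by
$C\kappa^2\eps\|\bF\|$, which is Theorem~\ref{T3}. \qed

\section{Approximation in a wider domain of the parameter $\zeta$}\label{S5}

The proof used $\zeta$ only through \eqref{tau} and \eqref{sector}. A different
choice of $\tau$ and $\kappa$ therefore removes the restriction $|\zeta|\ge1$.

\begin{theorem}\label{T4}
Let the coefficients be as in Section~\textup{\ref{S1}}, and let $0<\eps\le1$.
Let $c_\flat\ge0$ be such that $B_\eps\ge c_\flat Q_0^\eps$ and
$B^0\ge c_\flat\overline{Q_0}$. For $\zeta=c_\flat+\delta e^{i\psi}$ with
$\delta>0$ and $0<\psi<2\pi$, put
$\varrho(\zeta)=c(\psi)^2\max\{1,\delta^{-2}\}$. Then
\eqref{m1}--\eqref{m4} hold with $c(\phi)^2$ replaced by
$(1+c_\flat)^2\varrho(\zeta)$ and $|\zeta|^{-1/2}$ replaced by
$(1+|\zeta|)^{-1/2}$.
\end{theorem}

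\begin{proof}
The lower bounds ensure that both generalized resolvents exist. They also show
that $s\ge c_\flat t$ in both applications of \eqref{sector}. Put
$s'=s-c_\flat t\ge0$ and $\tau^2=1+|\zeta|$. Since
$s-\zeta t=s'-\delta e^{i\psi}t$, we have
$s'+\delta t\le2c(\psi)|s-\zeta t|$, as before. Moreover,
\[
s+\tau^2t\le s'+(\delta+1+2c_\flat)t
\le2(1+c_\flat)\max\{1,\delta^{-1}\}(s'+\delta t).
\]
Thus \eqref{tau} and \eqref{sector} hold with
$\kappa=4(1+c_\flat)\varrho(\zeta)^{1/2}$, and the rest of
Subsections~\ref{energy} and~\ref{completion} applies word for word.
\end{proof}

Theorem~\ref{T4} contains \cite[Theorem~8.1]{MSu}. There the bounds for the
gradient and the flux have an additional term with the factor $|\zeta+1|^{1/2}$
when $Q_0$ is not constant, and the $(L_2\to L_2)$-bounds lack the factor
$(1+|\zeta|)^{-1/2}$.

\end{document}
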